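\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rb}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\bmp}{\mathcal{BM}^+(S)}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ess}{r_{\mathrm{e}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Exponential fixation and its exact rate]{Exponential fixation and its exact rate for a degenerate evolution problem in population genetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the forward Kolmogorov equation of a population with any number of types, under selection and random drift. For two types, smooth coefficients and a diffusion coefficient with simple zeros, Chalub and Souza proved that there is a unique measure solution and that it converges exponentially to a measure on the pure states. We determine when this conclusion holds. For $n$ types and a $C^2$ diffusion matrix, it holds if and only if $n(n-1)$ derivatives at the vertices of the simplex are positive; the normal degeneracy along the rest of the boundary is irrelevant. For two types, we give a necessary and sufficient condition for measurable coefficients. In both cases the total variation distance to equilibrium is asymptotic to $Ct^{m-1}\re^{-\lambda t}$, where $\lambda$ and $m$ are read off from the decay rates of the faces. Polynomial fitness functions produce every family of positive rates, so that every $m$ between $1$ and $n-1$ occurs.
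\end{abstract}

\maketitle

\section{Introduction}

In the absence of mutation, a finite population loses its types one after another, until a single type is fixed. In the diffusion approximation, the frequencies of $n\geq2$ types form a point of the simplex
\[
S=\Big\{x\in[0,1]^n:\ \sum_i x_i=1\Big\}.
\]
This is the disjoint union of the open faces $S_I=\{x\in S: x_i>0\iff i\in I\}$, for $\emptyset\neq I\subset\{1,\dots,n\}$. Its vertices $e_1,\dots,e_n$ are the pure states. The distribution of the frequencies obeys
\begin{equation}\label{pde}
\partial_tp=\sum_{i,j}\partial_i\partial_j(F_{ij}p)-\sum_i\partial_i(G_ip),\qquad p(0)=p^0,
\end{equation}
where $p^0$ belongs to the set $\bmp$ of finite nonnegative measures on $S$. The standard example is
\begin{equation}\label{wf}
F_{ij}=D_{ij}:=x_i(\delta_{ij}-x_j),\qquad G_i=x_i\Big(f_i-\sum_jx_jf_j\Big),
\end{equation}
in which $f_i(x)$ is the fitness of type $i$. Writing $V_I$ for the tangent space of $S_I$, we assume throughout:

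\begin{itemize}
\item[(H)] $F$ and $G$ are bounded and Borel, and $F$ is symmetric and nonnegative. On $S_I$, the vector $G$ and the range of $F$ lie in $V_I$, and $F$ is positive definite on $V_I$, uniformly on compact subsets of $S_I$. If $|I|\geq4$, then $F/\tr F$ is continuous on $S_I$.
\end{itemize}

\begin{rmk}
For two or three types, (H) asks for no regularity. On faces of dimension three or more some regularity is needed, since uniqueness in law can then fail for measurable uniformly elliptic coefficients \cite{Nad}.
\end{rmk}

Chalub and Souza \cite{CS09} treated $n=2$, with smooth coefficients and simple zeros of $F$ at the endpoints. Their main theorem provides a unique weak solution, made of a smooth density and two Dirac masses. This solution satisfies two conservation laws and converges exponentially in the Radon metric, that is, in the total variation norm $\|\cdot\|$. We shall say that \eqref{pde} has \emph{exponential fixation} if, for each $p^0\in\bmp$, there is exactly one nonnegative weak solution, and it converges exponentially fast in this norm to a measure carried by the vertices. The constants may depend on $p^0$.

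Much is known beyond \cite{CS09}. The neutral model has been solved explicitly for all $n$ \cite{Kim,Shi}, and its semigroup is compact and analytic \cite{AM}. For \eqref{wf} with smooth fitnesses, the conservation laws, the decomposition over the faces and the convergence to the vertices are in \cite{CS14}; see \cite{GS} for fixation in finite time. Epstein and Mazzeo \cite{EM} developed a general theory for smooth coefficients such that $F_{ii}$ has a simple zero along the whole facet $\{x_i=0\}$. It includes exponential convergence of the backward semigroup on H\"older data. In the same class, Epstein and Pop \cite{EP} obtained densities on all faces. Bal, Chen and Wang \cite{BCW} allow a zero of order one or two, fixed along each boundary component, and prove Wasserstein convergence in dimension one and for a class of two-dimensional problems. Other approaches to the problem with two types are in \cite{DSC,CM}.

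In these works the order of degeneracy is prescribed along the entire boundary. Our aim is to find which coefficients give exponential fixation, and to compute the exact asymptotics. Let $\lambda_I$, for $|I|\geq2$, be the exponential rate at which mass leaves $S_I$; it is defined in \eqref{lambdaI}. Call $I$ \emph{reachable} if $|I|\geq2$ and $p^0(S_K)>0$ for some $K\supset I$. If $p^0$ is not carried by the vertices, put
\begin{equation}\label{lm}
\begin{split}
\lambda&=\min\{\lambda_I: I\text{ reachable}\},\\
m&=\max\{l:\text{ there are reachable }I_1\supsetneq\dots\supsetneq I_l\text{ with }\lambda_{I_1}=\dots=\lambda_{I_l}=\lambda\}.
\end{split}
\end{equation}

\begin{thm}[outline]\label{main}
Assume \textup{(H)}.
\begin{enumerate}
\item[(i)] Let $n\geq2$, let $F\in C^2(S)$, and let $G$ be continuous with $|G_i|\leq C_0x_i$. The weak solution is unique, even among signed measures. Exponential fixation holds if and only if
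\begin{equation}\label{vertex}
\frac{\rd}{\rd r}\Big|_{r=0}F_{ii}\big((1-r)e_j+re_i\big)>0\qquad\text{for all }i\neq j.
\end{equation}
\item[(ii)] Let $n=2$, with no further assumption. For $i=1,2$, regard $F=F_{ii}$ and $G=G_i$ as functions of $r=x_i$, and let $\sigma(r)=\exp\int_r^{1/2}G/F$. Exponential fixation holds if and only if, for both values of $i$,
\begin{subequations}\label{tests}
\begin{gather}
\int_0^{1/2}\sigma(r)\int_r^{1/2}\frac{\rd y}{F(y)\sigma(y)}\,\rd r<\infty,\qquad\text{and}\label{T1}\\
\int_0^{1/2}\frac{\rd r}{F\sigma}=\infty\quad\text{or}\quad\int_0^{1/2}\frac{\rd r}{F}<\infty.\label{T2}
\end{gather}
\end{subequations}
\item[(iii)] Suppose that the criterion in \textup{(i)} or \textup{(ii)} is met or, more generally, that conditions \textup{(N)} and \textup{(A)} of Section~\ref{prelim} hold. Then $p(t)$ has a density $q_I(t)$ on each face, for $t>0$. There are continuous functions $\psi_i$, with $\psi_i(e_j)=\delta_{ij}$, such that $\int\psi_i\,\rd p(t)$ is conserved. If $p^0$ is not carried by the vertices, then $0<\lambda<\infty$ and, for some $C>0$,
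\[
\|p(t)-p^\infty\|=\big(C+O(1/t)\big)\,t^{m-1}\re^{-\lambda t},\qquad p^\infty=\sum_i\Big(\int\psi_i\,\rd p^0\Big)\delta_{e_i}.
\]
\item[(iv)] Every family of positive numbers $(\lambda_I)_{|I|\geq2}$ arises from \eqref{wf} with polynomial fitnesses. In particular, every $\lambda>0$ and every $m\in\{1,\dots,n-1\}$ occur.
\end{enumerate}
\end{thm}

For smooth coefficients with simple zeros, we also check that the $q_I$ are smooth on the closed faces and that the asymptotics hold in every $C^k$ norm. Thus the main theorem of \cite{CS09} is recovered as a special case. For $n\geq3$ and coefficients rougher than in (i), our conditions are only sufficient. Remark~\ref{lipschitz} shows that no criterion on the edges can work for Lipschitz $F$.

\begin{rmk}
Condition \eqref{vertex} is weaker than the hypotheses of \cite{EM,EP}. For instance, let $n=3$ and
\[
F=\sum_{i<j}\gamma_{ij}\,x_ix_j\,(e_i-e_j)\otimes(e_i-e_j),\qquad\gamma_{12}=1,\quad\gamma_{13}=\gamma_{23}=\gamma,
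\]
where $\gamma\geq0$ is smooth and vanishes, to any order, exactly on a compact segment of $S_{\{1,2\}}$. Then (H) and \eqref{vertex} hold, although mass can linger near this segment without being absorbed.

It is known that chains of classes with equal decay rates produce polynomial factors. See van Doorn and Pollett \cite{DP} for finite Markov chains, and Champagnat and Villemonais \cite{CV} for general state spaces, where quasi-stationary behavior of the leading classes is a hypothesis. Our main task is to establish such behavior without compactness. This is done in Proposition~\ref{quasi}: mass that lingers near a lower face follows the motion in that face and is lost near the vertices, so it decays strictly faster than the slowest mode.
\end{rmk}

Section~\ref{prelim} contains the boundary hypotheses and the interior theory that we quote. Section~\ref{weak} relates weak solutions to diffusions, and Section~\ref{unique} deals with existence and uniqueness. The asymptotics are proved in Section~\ref{large}. Section~\ref{sharp} proves the necessity of the criteria and part (iv). Two arguments are postponed to the Appendix.

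\section{Preliminaries}\label{prelim}

The backward operator is
\[
L=\sum_{i,j}F_{ij}\partial_i\partial_j+\sum_iG_i\partial_i .
\]
By (H), it restricts to every face. We write $\langle\mu,f\rangle=\int f\,\rd\mu$ and $\partial S_I=\bar S_I\setminus S_I$. The space of bounded Borel functions on $E$, with the supremum norm, is $\cB(E)$. Densities on $S_I$ refer to Lebesgue measure in any $|I|-1$ of the coordinates $x_i$, $i\in I$. At a vertex they refer to the unit mass.

If $g'$ is locally absolutely continuous, we put $L[g(x_i)]=F_{ii}g''(x_i)+G_ig'(x_i)$, for a fixed Borel version of $g''$. It\^o's formula holds for such $g$, by the It\^o--Tanaka and occupation formulas \cite[\S3.7]{KaSh}.

Our first boundary hypothesis prevents a lost type from reappearing. The second says that rare types are lost quickly near the vertices.

\begin{itemize}
\item[(N)] There is $C_N>0$ and, for each $i$, a sequence of nondecreasing functions $g_k\in W^{2,1}(0,1)$ with $g_k(0)=0$ and $g_k(r)\to\infty$ for all $r>0$, such that
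\[
L[g_k(x_i)]\leq C_N\big(1+g_k(x_i)\big)\quad\text{on }S.
\]
\item[(A)] There are $r_0>0$, a relatively open set $O\subset S$ containing all the vertices and, for each $i$, a nonnegative $u_i\in C[0,r_0]\cap W^{2,1}_{\rm loc}(0,r_0)$ with $u_i(0)=0$, such that
\[
L[u_i(x_i)]\leq-1\quad\text{for }x\in O,\ 0<x_i<r_0.
\]
Moreover, either $O=S$, or $F$ and $G$ are continuous on $S$.
\end{itemize}
We say that (N$^*$) holds if, in (N), each $g_k$ belongs to $W^{2,\infty}(0,1)$ and vanishes near $0$.

\begin{lem}\label{check}
\leavevmode
\begin{enumerate}
\item[(a)] If $G_i\leq C_0x_i$ for all $i$, then \textup{(N)} holds. If also $F_{ii}\leq C_0x_i$, then \textup{(N$^*$)} holds.
\item[(b)] If $G_i\leq C_0x_i$ and $F_{ii}\geq cx_i^\alpha$ for $x\in O$ with $x_i>0$ small, where $c>0$ and $0\leq\alpha<2$, then a function $u_i$ as in \textup{(A)} exists.
\item[(c)] In Theorem~\ref{main}\textup{(i)}, condition \textup{(N$^*$)} holds, and \eqref{vertex} implies \textup{(A)}.
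\item[(d)] If $n=2$, then \eqref{tests} implies \textup{(N)} and \textup{(A)}, with $O=S$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For the first claim take $g_k(r)=kr$. For the second, in the spirit of \cite{YW}, take $g_k=0$ on $[0,1/k]$ and $g_k(r)=r\log(kr)-r+1/k$ for $r\geq1/k$. Then $rg_k''\leq1$ and $0\leq rg_k'\leq1+g_k$.

(b) Take $u_i(r)=r^\beta$ with $0<\beta<\min(1,2-\alpha)$. Then
\[
L[u_i(x_i)]\leq-c\beta(1-\beta)x_i^{\alpha+\beta-2}+C_0\beta x_i^\beta\leq-1\quad\text{for small }x_i.
\]

(c) The function $F_{ii}$ is $C^1$ and vanishes on $\{x_i=0\}$, so (a) applies. Under \eqref{vertex}, integration in the direction $e_i-e_j$ gives $F_{ii}\geq cx_i$ near $e_j$, for $j\neq i$. Apply (b), with $O$ a union of small neighborhoods of the vertices.

(d) Here $Lg=F\sigma(g'/\sigma)'$. By \eqref{T1}, the function $u(r)=\int_0^r\sigma(y)\int_y^{1/2}(F\sigma)^{-1}\,\rd y$ is finite, and $Lu=-1$. Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,1]$. In the first case of \eqref{T2}, take
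\[
g_k'(r)=\zeta(r)\sigma(r)\int_{1/k}^{\max(r,1/k)}\frac{\rd y}{F\sigma}.
\]
In the second case $G/F$ is integrable at $0$, so $\sigma$ is absolutely continuous on $[0,1/2]$, and we take $g_k'=k\zeta\sigma$. In both cases $Lg_k\leq1$ and $g_k(r)\to\infty$ for $r>0$.
\end{proof}

In particular, (N$^*$) and (A) hold for \eqref{wf} with arbitrary bounded Borel fitnesses.

A \emph{solution of the martingale problem} is a continuous $S$-valued process $X$ such that $\phi(X_t)-\int_0^tL\phi(X_s)\,\rd s$ is a martingale for each smooth $\phi$. Let $\tau_I$ be the exit time from $S_I$. For $|I|\geq2$ and $x\in S_I$, the following facts are the localized forms of standard results on uniformly elliptic diffusions with bounded coefficients.

\begin{itemize}
\item[(F1)] Up to $\tau_I$, the martingale problem started at $x$ has a solution. Its law is unique and depends measurably on $x$. See \cite{SV}: Theorem 7.2.1 covers continuous diffusion matrices, Exercises 7.3.3--7.3.4 cover dimensions one and two, and \S\S6.5--6.6 cover scalar factors and localization.
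\item[(F2)] Let $u\in\cB((0,\infty)\times S_I)$ satisfy $u(t,x)=\EE_xu(t-\theta,X_\theta)$ for all $(t,x)$, whenever $\theta$ is a stopping time up to which $(t-s,X_s)$ stays in a fixed compact subset. Then, on each compact subset, $u$ has a H\"older norm bounded by $C\sup|u|$. The exponent and $C$ do not depend on $u$. This is the Krylov--Safonov estimate \cite{KrSa}, in the probabilistic form of \cite[\S6]{Kr21}.
\item[(F3)] Before $\tau_I$, the process spends no time in any given Lebesgue null subset of $S_I$ \cite[Chapter 2]{Kr80}.
\item[(F4)] $\PP_x(X_t\in U,\ t<\tau_I)>0$ for all $t>0$ and all nonempty open $U\subset S_I$. This follows from the support theorem \cite[\S I.8]{Bass}.
\end{itemize}

Finally, $r(T)$ is the spectral radius of a bounded operator $T$, and $\ess(T)$ is its spectral radius modulo compact operators. Spectral values of modulus greater than $\ess(T)$ are isolated eigenvalues of finite multiplicity, and are poles of the resolvent \cite{Nus}.

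\section{Weak solutions and the associated diffusion}\label{weak}

As in \cite{CS09,CS14}, test functions need not vanish on the boundary.

\begin{defi}\label{def}
A weak solution of \eqref{pde} is a weakly measurable family $(p(t))_{t\geq0}$ of finite signed measures on $S$, with $\|p(t)\|$ essentially bounded, such that
\[
\int_0^\infty\langle p(t),\partial_t\phi+L\phi\rangle\,\rd t+\langle p^0,\phi(0,\cdot)\rangle=0\qquad\text{for all }\phi\in C_c^\infty([0,\infty)\times S).
\]
Solutions that agree for almost every $t$ are identified.
\end{defi}

Testing with products $\zeta(t)\phi(x)$ shows that a nonnegative solution has constant mass and a weakly continuous representative, which we always use. The marginals of any solution of the martingale problem form a weak solution. Conversely, the superposition principle states that, for bounded Borel coefficients, every weakly continuous probability solution is the family of marginals of some solution of the martingale problem; see \cite[Theorem 2.6]{Fig} and \cite[Theorem 2.5]{Tre}. We apply it in $\rb^n$, extending $F$ and $G$ by zero. The resulting paths stay in the closed set $S$.

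One solution can be built from (H) alone. Starting in $S_I$, run the process of (F1). If $\tau_I<\infty$, it has a limit in $\partial S_I$ at that time, because the coefficients are bounded. Restart it in the face that it has reached, and keep it constant once it reaches a vertex. We call the result the \emph{absorbed diffusion}. We denote its law by $\PP_x$, and set $P_tf(x)=\EE_xf(X_t)$.

\begin{prop}\label{mp}
Under \textup{(N)}, the absorbed diffusion is the only solution of the martingale problem with a given initial law, and it is strong Markov.
\end{prop}

\begin{proof}
Let $X$ be any solution, and let $\theta$ be the first time at which its coordinate $X^i$ vanishes. For $t_0>0$, put $y(t)=\EE[g_k(X^i_{\theta+t});\theta\leq t_0]$. It\^o's formula gives $y(t)\leq C_N\int_0^t(1+y)$, so $y(t)\leq\re^{C_Nt}$ for all $k$. Letting $k\to\infty$, we see that $X^i$ stays at $0$ after $\theta$. Thus $X$ runs through a decreasing sequence of faces, and (F1), applied at the successive exit times, determines its law. Well-posedness implies the strong Markov property \cite[Theorem 4.4.2]{EK}.
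\end{proof}

Under (N), the fixation probabilities $\psi_i(x)=\PP_x(X\text{ reaches }e_i)$ therefore satisfy
\begin{equation}\label{psi}
P_t\psi_i=\psi_i,\qquad\psi_i(e_j)=\delta_{ij}.
\end{equation}
Also, (F2) applies to $u(t,x)=P_tf(x)$ on each face, for every $f\in\cB(S)$.

\begin{lem}\label{boundary}
Assume \textup{(N)} and \textup{(A)}.
\begin{enumerate}
\item[(a)] If $x\in S_I$ tends to $z\in O\cap\partial S_I$, then $(\tau_I,X_{\tau_I})\to(0,z)$ in $\PP_x$-probability.
\item[(b)] $P_t$ maps $C(S)$ into $C(S)$.
\item[(c)] If $J\subset I$, $x\in S_I$, $t>0$, and $U\neq\emptyset$ is open in $S_J$, then $\PP_x(X_t\in U)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $i\in I$ with $z_i=0$. Let $\theta$ be the exit time from a ball around $z$ whose intersection with $S$ has closure in $O\cap\{x_i<r_0\}$. It\^o's formula, localized to compact subsets of $S_I$, gives $\EE_x\min(\tau_I,\theta)\leq u_i(x_i)\to0$. Since the coefficients are bounded,
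\[
\PP_x\Big(\sup_{s\leq t}|X_s-x|>\eps\Big)\leq C(t+t^2)/\eps^2 .
\]
These two estimates prove (a).

(b) Suppose that $F$ and $G$ are continuous. If $x_k\to x$, the laws $\PP_{x_k}$ are tight and every limit solves the martingale problem from $x$. Proposition~\ref{mp} gives the claim.

Suppose instead that $O=S$. We show by induction on $|I|$ that $u(t,x)=P_tf(x)$ is continuous on $(0,\infty)\times\bar S_I$. This is clear for vertices. Inside $S_I$ it follows from (F2), and the restriction of $u$ to $(0,\infty)\times\partial S_I$ is continuous by induction. It remains to apply (a) to
\[
u(t,x)=\EE_x[u(t-\tau_I,X_{\tau_I});\tau_I\leq t/2]+\EE_x[f(X_t);\tau_I>t/2].
\]

(c) We use induction on $|I\setminus J|$. The case $J=I$ is (F4). Otherwise let $I'=I\setminus\{i\}$, with $i\in I\setminus J$. As $O$ is a neighborhood of the vertices, there is a point $z\in O\cap S_{I'}$. All points of $\partial S_I$ near $z$ lie in $S_{I'}$. By (F4) and (a), the process enters $S_{I'}$ before time $t$ with positive probability. We conclude by the strong Markov property and the induction hypothesis.
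\end{proof}

\section{Existence and uniqueness}\label{unique}

\begin{thm}[Existence and uniqueness]\label{exun}
Assume \textup{(N)}, and let $p^0\in\bmp$. Then $p(t)=p^0P_t$ is the unique nonnegative weak solution. For $t>0$ it has a density $q_I(t)$ on each $S_I$, and $\langle p(t),\psi_i\rangle$ is constant for each $i$.

If \textup{(N$^*$)} holds and $F/\tr F$ is locally H\"older continuous on each $S_I$ with $|I|\geq2$, then $p$ is also the only signed weak solution.
\end{thm}

\begin{proof}
Existence and uniqueness of a nonnegative solution follow from the superposition principle and Proposition~\ref{mp}. The conservation laws follow from \eqref{psi}. Let $Z\subset S_I$ be a Borel null set. By (F3) and the strong Markov property, $\int_0^\infty P_t\one_Z(x)\,\rd t=0$ for every $x$. The integrand is continuous for $t>0$, by (F2), so it vanishes for all $t>0$. This gives the densities. Signed solutions are treated in Appendix~\ref{ap:signed}.
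\end{proof}

In the smooth case, the densities solve a hierarchy of equations of the kind found in \cite{CS14}. We record this in the form needed to compare our results with \cite{CS09}. Let $L_I^*$ be the formal adjoint of the restriction of $L$ to $S_I$; it is zero at a vertex.

\begin{prop}[Regularity]\label{smooth}
Let $F,G\in C^\infty(S)$, and suppose that $F_{ii}=x_i\Psi_i$ with $\Psi_i>0$ on $\{x_i=0\}$. Then $q_I\in C^\infty((0,\infty)\times\bar S_I)$ and
\begin{equation}\label{hier}
\partial_tq_I=L_I^*q_I+\sum_{j\notin I}\Psi_j\,q_{I\cup\{j\}}\big|_{\bar S_I}.
\end{equation}
For each $k$, the map $p^0\mapsto q_I(1)$ extends to a bounded linear map from finite signed measures to $C^k(\bar S_I)$.
\end{prop}

The proof is in Appendix~\ref{ap:smooth}. For $n=2$ and $|I|=1$, equation \eqref{hier} is the formula of \cite{CS09} for the two Dirac masses.

\section{Large time behavior}\label{large}

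We assume (N) and (A) in this section. For $|I|\geq2$, define on $\cB(S_I)$
\[
P^I_tf(x)=\EE_x[f(X_t);t<\tau_I],\qquad T_I=P_1^I,
\]
and let
\begin{equation}\label{lambdaI}
\lambda_I=-\lim_{t\to\infty}\frac1t\log\sup_{x\in S_I}\PP_x(\tau_I>t).
\end{equation}
Thus $r(P^I_t)=\re^{-\lambda_It}$. By (F2), $T_If$ is always continuous, and $\one_\Gamma T_I$ is a compact operator for each compact $\Gamma\subset S_I$. By (F4), each measure $T_I(x,\cdot)$ has full support. In particular, $T_I\one_B\geq c\one_B$ with $c>0$ for any closed ball $B\subset S_I$, so that $0\leq\lambda_I<\infty$.

We begin with a form of the classical Perron--Frobenius argument.

\begin{lem}\label{PF}
Suppose that $\ess(T_I)<r(T_I)$. Then $\lambda_I>0$. There are a bounded continuous function $\eta_I>0$, a probability $\nu_I$ of full support in $S_I$, and $\delta>0$, such that $\nu_IP^I_t=\re^{-\lambda_It}\nu_I$ and
\[
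\|\re^{\lambda_It}P^I_t-\eta_I\otimes\nu_I\|\leq C\re^{-\delta t}.
\]
In particular, for each $t>0$, the spectrum of $P_t^I$ consists of the algebraically simple eigenvalue $\re^{-\lambda_It}$ and a subset of a disc of smaller radius.
\end{lem}

\begin{proof}
Write $T=T_I$ and $r=r(T)$. Since $T$ is positive, $r$ belongs to its spectrum \cite[V.4.1]{Sch}. It is therefore a pole, of some order $l$. The operator $\Lambda=\lim_{z\downarrow r}(z-r)^l(z-T)^{-1}$ is a norm limit of nonnegative kernels. Hence it is a nonzero nonnegative kernel, and $T\Lambda=\Lambda T=r\Lambda$. The eigenfunction $\eta=\Lambda1$ is continuous by (F2), and positive by (F4). Normalizing $\Lambda(x,\cdot)$, for any fixed $x$, gives a probability $\nu$ with $\nu T=r\nu$. It has full support by (F4).

Let $Tf=zf$, with $|z|=r$ and $f\neq0$. The continuous function $T|f|-r|f|$ is nonnegative and has zero integral against $\nu$. So $T|f|=|Tf|$, which forces $f$ to be a constant multiple of $|f|$. Consequently $z=r$ and $\langle\nu,f\rangle\neq0$. It follows that the eigenspace of $r$ is a line. It does not meet the range of $T-r$ except at $0$, since $\nu$ annihilates this range. Thus $r$ is algebraically simple, and is the only spectral value of modulus $r$.

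Rescale $\eta$ so that $\langle\nu,\eta\rangle=1$. Then $r^{-k}T^k\to\eta\otimes\nu$ at an exponential rate. As $P^I_t$ commutes with $T$, we have $P^I_t\eta=c(t)\eta$ and $\nu P^I_t=c(t)\nu$, where $c$ is multiplicative and $0<c\leq1$. So $c(t)=r^t$, and the estimate extends to real $t$. Finally, $T1<1$ everywhere by Lemma~\ref{boundary}(c), whence $r=\langle\nu,T1\rangle<1$.
\end{proof}

Fix $p^0\in\bmp$ not carried by the vertices, and let $\lambda$ and $m$ be as in \eqref{lm}. The next result is the reason why conditions near the vertices suffice.

\begin{prop}\label{quasi}
We have $\ess(T_I)<\re^{-\lambda}$ for every reachable $I$. If $O=S$, then every $T_I$ is compact.
\end{prop}

\begin{proof}
Choose a continuous $\chi:S\to[0,1]$ that vanishes near the vertices and satisfies $\supp(1-\chi)\subset O$. Let $\Gamma_\eps=\{x\in S_I:\min_{i\in I}x_i\geq\eps\}$. By Lemma~\ref{boundary}(a) and the compactness of $\supp(1-\chi)$,
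\[
\|\one_{S_I\setminus\Gamma_\eps}(1-\chi)T_I\|=\sup_{x\in S_I\setminus\Gamma_\eps}(1-\chi(x))\,\PP_x(\tau_I>1)\longrightarrow0\quad\text{as }\eps\to0.
\]
Hence $(1-\chi)T_I$ is compact, and $\ess(T_I)=\ess(\chi T_I)$. If $O=S$, we may take $\chi=0$, which proves the second assertion.

Put $\rho_J=r(\chi T_J)$ for $|J|\geq2$, and $\rho_J=0$ for $|J|=1$. The operator $\one_{\Gamma_\eps}(\chi T_I)^k$ is compact, so
\[
\ess(\chi T_I)^k\leq\sup_{S_I\setminus\Gamma_\eps}(\chi T_I)^k1\leq\sup_{S_I\setminus\Gamma_\eps}(\chi P_1)^k1 .
\]
By Lemma~\ref{boundary}(b), the function $(\chi P_1)^k1$ is continuous on $S$. As $\eps\to0$, the right side therefore tends to its maximum on $\partial S_I$. Since $\partial S_I$ is invariant, this maximum is the norm of $(\chi P_1)^k$ on $\cB(\partial S_I)$. On that space $\chi P_1$ is block triangular. Its diagonal blocks are $\chi T_J$ for $J\subsetneq I$, and zero at the vertices. Letting $k\to\infty$, we obtain
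\begin{equation}\label{essbound}
\ess(T_I)=\ess(\chi T_I)\leq\max_{J\subsetneq I}\rho_J .
\end{equation}

It remains to show that $\rho_I<\re^{-\lambda}$ for all reachable $I$. We use induction on $|I|$. Every nonempty proper subset of $I$ is reachable or is a singleton, so the right side of \eqref{essbound} is less than $\re^{-\lambda}$.

If $\lambda_I>\lambda$, then $\rho_I\leq r(T_I)<\re^{-\lambda}$. If $\lambda_I=\lambda$, then Lemma~\ref{PF} applies to $I$. Let $\chi T_If=zf$, with $z\neq0$ and $f\neq0$. Then $f$ is continuous, so $T_I|f|>0$ everywhere. Since $\chi$ vanishes on a nonempty open subset of $S_I$,
\[
|z|\langle\nu_I,|f|\rangle\leq\langle\nu_I,\chi T_I|f|\rangle<\langle\nu_I,T_I|f|\rangle=\re^{-\lambda}\langle\nu_I,|f|\rangle .
\]
Thus $\chi T_I$ has no eigenvalue of modulus at least $\re^{-\lambda}$. Together with $\ess(\chi T_I)<\re^{-\lambda}$, this gives $\rho_I<\re^{-\lambda}$.
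\end{proof}

\begin{thm}[Exact asymptotics]\label{asym}
We have $\lambda>0$, and the $\psi_i$ are continuous on $S$. There are $\delta>0$ and finite signed measures $\mu_0,\dots,\mu_{m-1}$, with $\mu_{m-1}\neq0$, such that
\begin{equation}\label{expansion}
\Big\|p(t)-p^\infty-\re^{-\lambda t}\sum_{l=0}^{m-1}t^l\mu_l\Big\|\leq C\|p^0\|\,\re^{-(\lambda+\delta)t},\qquad t\geq0,
\end{equation}
and $\|\mu_l\|\leq C\|p^0\|$. The constants $C$ and $\delta$ depend only on $F$ and $G$. Under the hypotheses of Proposition~\ref{smooth}, the expansion also holds for the densities in each $C^k(\bar S_I)$, for $t\geq1$.
\end{thm}

\begin{proof}
Call a reachable $I$ \emph{critical} if $\lambda_I=\lambda$. By Proposition~\ref{quasi}, Lemma~\ref{PF} applies to every critical $I$. In particular, $\lambda>0$. Let $E$ be the union of the reachable faces, and define $Q_tf(x)=\EE_x[f(X_t);X_t\in E]$ on $\cB(E)$. This is a semigroup, and $p(t)|_E=(p^0|_E)Q_t$. It is block triangular, with diagonal blocks $P_t^I$. Hence the spectrum of $Q_t$, apart from the point $\re^{-\lambda t}$, lies in a disc of radius less than $\re^{-\lambda t}$.

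\emph{The expansion on $E$.} Let $R_I=(z-T_I)^{-1}$, and let $Q^{IJ}$ be the blocks of $Q_1$. Each block of $(z-Q_1)^{-1}$ is a finite sum of products
\[
R_{I_1}Q^{I_1I_2}R_{I_2}\cdots Q^{I_{l-1}I_l}R_{I_l},\qquad I_1\supsetneq\dots\supsetneq I_l .
\]
At $z=\re^{-\lambda}$, a critical factor $R_I$ has a simple pole with a residue of rank one, and the other factors are holomorphic. So $(z-Q_1)^{-1}$ has a pole of order at most $m$, and the corresponding spectral projection $\Pi$ has finite rank. This projection commutes with all $Q_t$, and
\[
\|Q_t(1-\Pi)\|\leq C\re^{-(\lambda+\delta)t}.
\]

On the range of $\Pi$, the $Q_t$ form a semigroup of invertible matrices. It is continuous for $t>0$ by (F2), and so has the form $\re^{-\lambda t}\re^{tN}$. For every $t>0$, the only eigenvalue of $\re^{tN}$ of modulus one is $1$, and $(\re^N-1)^m=0$. It follows that $N$ is nilpotent, with $N^m=0$. Thus
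\begin{equation}\label{onE}
p(t)|_E=\re^{-\lambda t}\sum_{l=0}^{m-1}t^l\tilde\mu_l+O\big(\|p^0\|\re^{-(\lambda+\delta)t}\big),\qquad\tilde\mu_l=\frac1{l!}(p^0|_E)N^l\Pi .
\end{equation}
The functionals $\tilde\mu_l$ are measures: by descending induction on $l$, each is a norm limit of measures. There are finitely many possible sets $E$, so the constants are uniform in $p^0$.

\emph{The leading term.} Take a critical chain $I_1\supsetneq\dots\supsetneq I_m$ and closed balls $B_l\subset S_{I_l}$. There is $c>0$ such that $p(1)(B_1)\geq c$ and, for $x\in B_l$,
\[
P_1\one_{B_{l+1}}(x)\geq c\quad(l<m),\qquad T_{I_l}^k\one_{B_l}(x)\geq c\,\re^{-\lambda k}\quad(k\geq0).
\]
For large $k$ the last bound comes from Lemma~\ref{PF}. All the others come from Lemma~\ref{boundary}(c) and (F2).

Given integers $0=k_0<k_1<\dots<k_m=k$, consider the event that, for each $l$, the process is in $B_l$ at times $k_{l-1}+1$ and $k_l$. With initial measure $p^0$, this event has mass at least $c^{2m}\re^{-\lambda k}$. These events are disjoint, since $k_l$ is the last integer time spent in $S_{I_l}$. Therefore
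\[
p(k)(E)\geq c^{2m}\binom{k-1}{m-1}\re^{-\lambda k},
\]
and $\tilde\mu_{m-1}\neq0$.

\emph{The vertices.} The conservation laws give
\[
p^\infty(\{e_i\})-p(t)(\{e_i\})=\langle p(t)|_E,\psi_i\rangle .
\]
So \eqref{expansion} follows from \eqref{onE}, with $\mu_l=\tilde\mu_l-\sum_i\langle\tilde\mu_l,\psi_i\rangle\delta_{e_i}$. Taking $p^0=\delta_x$, we see that the continuous functions $x\mapsto\EE_xX^i_t$ converge uniformly to $\psi_i$.

For the last assertion, apply the bounded map of Proposition~\ref{smooth} to the expansion at time $t-1$. The coefficients obtained are the same, since the expansion in total variation is unique.
\end{proof}

This proves Theorem~\ref{main}(iii) and, with Lemma~\ref{check} and Theorem~\ref{exun}, the sufficiency in (i) and (ii).

\begin{rmk}
By \eqref{onE}, the law of the population conditioned on non-fixation converges in total variation to $\tilde\mu_{m-1}/\tilde\mu_{m-1}(E)$. For $n=2$ one always has $m=1$, which is why no polynomial factor appears in \cite{CS09}.
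\end{rmk}

\section{Optimality}\label{sharp}

We first prove that the criteria are necessary. The argument rests on Feller's classification of boundary points \cite{Fel}. The extra work is to decide which boundary behaviors are compatible with Definition~\ref{def}.

\begin{thm}[Necessity]\label{nec}
Suppose that \eqref{pde} has exponential fixation. If $n=2$, then \eqref{tests} holds. In the setting of Theorem~\ref{main}\textup{(i)}, condition \eqref{vertex} holds.
\end{thm}

\begin{proof}
By uniqueness, $p(t)=p^0P_t$. Let $\tau$ be the time at which the absorbed diffusion reaches a vertex. Then
\begin{equation}\label{mean}
\sup_{x\in S}\EE_x\tau<\infty.
\end{equation}
Indeed, otherwise choose points $y_k$ with $\EE_{y_k}\tau\geq2^k$, and let $p^0=\sum_{k\geq1}2^{-k}\delta_{y_k}$. The mass of $p(t)$ outside the vertices would not be integrable in time.

Let $n=2$, and use the coordinate $r=x_i$. The constant $\delta_0$ is a weak solution. We construct a second solution with the same datum whenever \eqref{tests} fails.

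Suppose that \eqref{T1} fails. By Feller's test \cite[\S5.5.C]{KaSh}, the point $0$ cannot be reached from $(0,1)$. For $k\geq1$, take independent copies of the diffusion, the $k$-th one running from $2^{-k-1}$ until it reaches $2^{-k}$. By \eqref{mean} and the strong Markov property, their mean durations have a finite sum. Join them in order of decreasing $k$, and continue from $1/2$ with the absorbed diffusion. The resulting process $Y$ is continuous and starts at $0$. It reaches $2^{-k}$ at times $t_k\downarrow0$, and after $t_k$ it is an absorbed diffusion independent of $t_k$. Hence, for any test function,
\[
\EE\,\phi(t_k,2^{-k})+\EE\int_{t_k}^\infty(\partial_t\phi+L\phi)(t,Y_t)\,\rd t=0 .
\]
Letting $k\to\infty$ shows that the marginals of $Y$ form a weak solution. It differs from $\delta_0$.

Suppose that \eqref{T1} holds and \eqref{T2} fails. Then $s(r)=\int_0^r\sigma$ is finite, and $(1/\sigma)'=G/(F\sigma)$ is integrable at $0$. So $1/\sigma$ has a limit at $0$. This limit is zero, since $1/(F\sigma)$ is integrable and $1/F$ is not. For smooth $\phi$, put $\Phi(y)=\phi(s^{-1}(|y|))$ for $|y|\leq s(1/2)$. With $r=s^{-1}(|y|)$, we have
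\[
\Phi'(y)=\operatorname{sgn}(y)\frac{\phi'(r)}{\sigma(r)},\qquad\Phi''(y)=\frac{L\phi(r)}{F(r)\sigma(r)^2}.
\]
Thus $\Phi'$ is continuous at $0$ and $\Phi''$ is integrable, so $\Phi\in W^{2,1}$.

Let $W$ be a Brownian motion with generator $\partial_y^2$, started at $0$ and run until $|W|=s(1/2)$. Put $Z=s^{-1}(|W|)$. The clock $A_u=\int_0^u(F\sigma^2)^{-1}(Z_v)\,\rd v$ is strictly increasing. It is finite by the occupation formula, since $\rd y/(F\sigma^2)=\rd r/(F\sigma)$ is integrable. It\^o's formula for $\Phi(W)$ shows that $Z\circ A^{-1}$ solves the martingale problem until it reaches $1/2$, which it does in finite time. Continuing with the absorbed diffusion again gives a second weak solution. This proves the first assertion.

In the setting of (i), weak solutions on a closed edge are weak solutions on $S$. So every edge inherits exponential fixation, and its endpoints can be reached, by \eqref{T1}. If \eqref{vertex} fails for $i\neq j$, then $F_{ii}\leq Cx_i^2$ on $S_{\{i,j\}}$, because $F$ is nonnegative and $C^2$. As $|G_i|\leq C_0x_i$, the process $\log X^i$ on this edge has bounded drift and bounded diffusion coefficient. It cannot reach $-\infty$ in finite time, which is a contradiction.
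\end{proof}

\begin{rmk}
If $F(r)=r$ and $G(r)=c/\log(1/r)$ near $0$, then \eqref{T1} holds for all $c$, while \eqref{T2} holds exactly when $c\leq1$. The failure of uniqueness for $c>1$ is an example of Athreya, Barlow, Bass and Perkins \cite{ABBP}.
\end{rmk}

\begin{rmk}\label{lipschitz}
For $n\geq3$ and Lipschitz $F$, the values of the coefficients on the boundary do not decide exponential fixation. Take disjoint interior balls $B_k$ converging to $e_1$, with radii $\varrho_k$ comparable to their distances from $e_1$. Let $0<\Theta\leq1$ equal $1$ outside these balls and $\varrho_k^3$ on the concentric balls of half the radius, with $|\nabla\Theta|\leq C/\varrho_k$ on $B_k$. Since $|D(x)|\leq C|x-e_1|$, the matrix $F=\Theta D$ is Lipschitz. With $G=0$, it satisfies (H) and agrees with the neutral model on the boundary. The mean exit time from $B_k$, starting at its center, is at least $c/\varrho_k$. So \eqref{mean} fails.
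\end{rmk}

In the neutral model, $\lambda_I=|I|(|I|-1)$ \cite{Kim}. There the edges are the slowest faces, and $m=1$. With frequency dependent selection, the rates are subject to no constraint other than positivity. Let $h_I=\prod_{i\in I}x_i$.

\begin{thm}[All rates occur]\label{real}
Let $\ell_I>0$ be given for all $|I|\geq2$. There are real numbers $s_I$ such that \eqref{wf}, with
\[
f_i=\partial_iU,\qquad U=\sum_{|I|\geq2}s_Ih_I,
\]
satisfies $\lambda_I=\ell_I$ for all $I$.
\end{thm}

\begin{proof}
Here $G=D\nabla U$, so the restriction of $L$ to $S_I$ depends only on the $s_J$ with $J\subset I$. We choose the parameters in order of increasing $|I|$. Fix $I$ and the $s_J$ with $J\subsetneq I$, and write $s=s_I$, $h=h_I$ and $k=|I|$. It suffices to prove that $\lambda_I(s)$ is continuous, with limits $0$ at $+\infty$ and $\infty$ at $-\infty$.

We may take $O=S$, so Lemma~\ref{PF} applies to $I$, by Proposition~\ref{quasi}. Let $u\in C^2(S_I)$ be positive and tend to $0$ at $\partial S_I$. If $Lu\leq-\kappa u$, It\^o's formula gives $P^I_tu\leq\re^{-\kappa t}u$, and likewise for the reverse inequalities. Integrating against $\nu_I$, we obtain
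\begin{equation}\label{compare}
Lu\leq-\kappa u\ \Longrightarrow\ \lambda_I\geq\kappa,\qquad Lu\geq-\kappa u\ \Longrightarrow\ \lambda_I\leq\kappa .
\end{equation}

On $S_I$ we have $L=L_0+sh\sum_{i\in I}(1-kx_i)\partial_i$, where $L_0$ does not depend on $s$. By Lemma~\ref{lift} below, for each $s$ there is a smooth $v>0$ on $\bar S_I$ such that $u=hv$ is an eigenfunction of $L$. Since $h|\nabla u|\leq C_su$, it follows from \eqref{compare} that $|\lambda_I(s')-\lambda_I(s)|\leq C_s'|s'-s|$. This proves continuity.

Let $G^0$ be the drift of $L_0$. Then $L_0h=ch$, where
\[
c=-k(k-1)+\sum_{i\in I}G^0_i/x_i .
\]
The function $c$ is smooth on $\bar S_I$. It equals $-k(k-1)$ at the barycenter, because $\sum_{i\in I}G_i^0=0$. Also,
\[
\nabla h\cdot D\nabla h=h^2R,\qquad R=\sum_{i\in I}\frac1{x_i}-k^2 .
\]
The function $R$ is positive except at the barycenter, and tends to $\infty$ at $\partial S_I$. For $u=\varphi(h)$ and $\vartheta=h\varphi'/\varphi$, the chain rule gives
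\begin{equation}\label{quot}
\frac{Lu}{u}=\vartheta c+R\big(sh\vartheta+\vartheta^2-\vartheta+h\vartheta'\big).
\end{equation}

For $s>0$, take $\eps=3/s$ and $\varphi=h^2/(h+\eps)^2$, so that $\vartheta=2\eps/(h+\eps)$. Then
\[
\frac{Lu}{u}=\vartheta\Big[c+R\Big(sh+1-\frac{3h}{h+\eps}\Big)\Big]\geq\vartheta(c+R).
\]
Outside a fixed compact subset of $S_I$ we have $c+R\geq0$, and on this subset $\vartheta\leq C\eps$. Hence $\lambda_I(s)\leq C/s$.

Now let $\kappa>0$. Choose a compact neighborhood $\Gamma\subset S_I$ of the barycenter on which $c\leq-1$, and $M>0$ such that $Mh\geq\kappa$ on $\Gamma$. Take $\varphi=h^{1/2}\re^{Mh}$, so that $\vartheta=\frac12+Mh$. By \eqref{quot},
\[
\frac{Lu}{u}\leq\vartheta\big(c+(s+2M)hR\big)-\frac R4 .
\]
For all $s\leq-2M$, the right side is at most $-\kappa$ on $\Gamma$, and also on a fixed neighborhood of $\partial S_I$. On the rest of $S_I$, the function $hR$ is bounded below by a positive constant, so the same bound holds there once $-s$ is large. Thus $\lambda_I(s)\to\infty$ as $s\to-\infty$.
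\end{proof}

Take $\ell_I=\lambda$ along a chain of length $m$, and $\ell_I>\lambda$ otherwise. Every datum that charges the interior of $S$ then converges at the rate $t^{m-1}\re^{-\lambda t}$. This completes the proof of Theorem~\ref{main}.

\appendix

\section{Postponed proofs}

\subsection{Uniqueness among signed measures}\label{ap:signed}

\begin{proof}[End of the proof of Theorem~\ref{exun}]
Let $p$ be a weak solution with $p^0=0$. For $\kappa>C_N$, the finite measure $\mu=\int_0^\infty\re^{-\kappa t}p(t)\,\rd t$ satisfies $\langle\mu,(\kappa-L)\phi\rangle=0$ for all $\phi\in C^2(S)$. By uniqueness of Laplace transforms, it suffices to prove that $\mu=0$.

Otherwise, choose a maximal $I$ such that $\mu_I:=\mu|_{S_I}\neq0$. A function in $C_c^2(S_I)$ has an extension supported in $\{x_i>0\text{ for all }i\in I\}$, and this set meets only the faces $S_K$ with $K\supset I$. So
\begin{equation}\label{local}
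\langle\mu_I,(\kappa-L)\phi\rangle=0\qquad\text{for }\phi\in C_c^2(S_I).
\end{equation}
This is impossible if $|I|=1$. Let $|I|\geq2$, and fix an exponent $s>|I|$.

We first enlarge the class of test functions by a standard duality argument. Let $B\Subset S_I$ be a ball, and let $\zeta,f\in C^\infty_c(B)$. Solve
\[
(\tr F)^{-1}\sum_{i,j} F_{ij}\partial_i\partial_jv=f\ \text{ in }B,\qquad v=0\ \text{ on }\partial B.
\]
By Schauder and $W^{2,s}$ theory \cite[Theorems 6.14 and 9.15, Lemma 9.17]{GT}, we have $v\in C^2$ and $\|v\|_{C^1}\leq C\|f\|_{L^s}$. Taking $\phi=\zeta v$ in \eqref{local} gives $|\langle\mu_I,\zeta f\tr F\rangle|\leq C\|f\|_{L^s}$. Hence $\mu_I$ has a density in $L^{s/(s-1)}_{\rm loc}$. By approximation, \eqref{local} holds for all compactly supported $\phi\in W^{2,s}(S_I)$.

Now let $0\leq f\in C_c(S_I)$ and $\eps>0$. For $i\in I$, put $w_i=\eps g_k(x_i)/C_N$, using the sequence attached to $i$ in (N$^*$). For $k$ large, $w_i>0$ on $\supp f$, and
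\[
(\kappa-L)w_i\geq(\kappa-C_N)w_i-\eps\geq f-\eps .
\]
The function $\min_{i\in I}w_i$ has compact support in $S_I$. Let $\Omega\Subset S_I$ be a smooth domain containing this support. For each integer $l\geq1$, consider
\[
(\kappa-L)v_l+\eps\min(1,lv_l^+)=f\ \text{ in }\Omega,\qquad v_l=0\ \text{ on }\partial\Omega .
\]
After division by $\tr F$, the linear theory just quoted and Schauder's fixed point theorem give solutions that are bounded in $W^{2,s}(\Omega)$, uniformly in $l$.

Where $v_l<0$, we have $(\kappa-L)v_l\geq0$. Where $v_l>w_i+1/l$, we have
\[
(\kappa-L)v_l=f-\eps\leq(\kappa-L)(w_i+1/l).
\]
By the maximum principle \cite[Theorem 9.1]{GT}, both sets are empty. A weak limit point $v$ of $(v_l)$ therefore satisfies $0\leq v\leq\min_iw_i$ and $|(\kappa-L)v-f|\leq\eps$ in $\Omega$. In particular, $v$ has compact support in $\Omega$ and is admissible in \eqref{local}. We obtain $|\langle\mu_I,f\rangle|\leq\eps\|\mu\|$. Since $\eps$ and $f$ are arbitrary, $\mu_I=0$, a contradiction.
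\end{proof}

\subsection{Smooth coefficients}\label{ap:smooth}

We assume the hypotheses of Proposition~\ref{smooth}. The following lemma extends the classical relation between squared Bessel processes of dimensions $0$ and $4$. Fix $I$ with $|I|\geq2$, and write $h=h_I$. Let $\Sigma$ be the unit sphere of $(\rb^4)^I$, and define $\pi:\Sigma\to\bar S_I$ by $\pi(y)_i=|y_i|^2$.

The image under $\pi$ of the suitably normalized surface measure $\omega$ has density $h$. By Schwarz's theorem \cite{Schw}, the smooth $\mathrm O(4)^I$-invariant functions on $\Sigma$ are exactly the functions $f\circ\pi$ with $f\in C^\infty(\bar S_I)$. The same holds with time as an additional variable.

\begin{lem}\label{lift}
There is a smooth elliptic operator $\mathcal M$ on $\Sigma$, commuting with $\mathrm O(4)^I$, such that
\[
\mathcal M(f\circ\pi)=\big(h^{-1}L(hf)\big)\circ\pi\qquad\text{for }f\in C^\infty(\bar S_I).
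\]
In particular, $L$ has an eigenfunction $hv$ on $S_I$, with $v$ smooth and positive on $\bar S_I$.
\end{lem}

\begin{proof}
All indices range over $I$. By (H) and Hadamard's lemma, $F_{ij}=x_ix_j\gamma_{ij}$ for $i\neq j$, and $G_i=x_i\beta_i$, with $\gamma_{ij}$ and $\beta_i$ smooth. Put $b_i=\beta_i+2\sum_{j\neq i}\gamma_{ij}$ and $c=\sum_{i\neq j}\gamma_{ij}+\sum_i\beta_i$. Then
\[
h^{-1}L(h\,\cdot\,)=\sum_i\Psi_i(x_i\partial_i^2+2\partial_i)+\sum_{i\neq j}\gamma_{ij}(x_i\partial_i)(x_j\partial_j)+\sum_ib_ix_i\partial_i+c .
\]
Let $\mathcal E_i=y_i\cdot\nabla_{y_i}$, and let $\mathcal A_i$ be the sum of the squares of the six coordinate rotation fields in the variable $y_i$. On functions of $x$, the operators $\Delta_{y_i}$, $\mathcal E_i$ and $\mathcal A_i$ act as $4(x_i\partial_i^2+2\partial_i)$, $2x_i\partial_i$ and $0$. So the required identity holds for
\[
\mathcal M=\frac14\sum_i(\Psi_i\Delta_{y_i}+\mathcal A_i)+\frac14\sum_{i\neq j}\gamma_{ij}\mathcal E_i\mathcal E_j+\frac12\sum_ib_i\mathcal E_i+c,
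\]
with coefficients evaluated at $\pi(y)$. This operator commutes with the group.

Suppose that $x=\pi(y)\in S_J$, and let $\zeta$ be a covector. For $i\in J$, write $\zeta_i=\xi_iy_i+\zeta_i^\perp$, with $\zeta_i^\perp\perp y_i$. Four times the principal symbol of $\mathcal M$ equals
\[
\sum_{i\notin J}\Psi_i|\zeta_i|^2+\sum_{i\in J}(\Psi_i+x_i)|\zeta_i^\perp|^2+\sum_{i,j\in J}F_{ij}\xi_i\xi_j .
\]
By (H) and the hypothesis on $\Psi_i$, this form is nonnegative and vanishes exactly when $\zeta$ is a multiple of $y$. Moreover, $\mathcal M(|y|^2-1)=0$ on $\Sigma$, because $L$ is tangent to $S_I$. Hence $\mathcal M$ is tangent to $\Sigma$ and elliptic on it.

On the closed connected manifold $\Sigma$, the operator $\mathcal M$ has a smooth positive principal eigenfunction, unique up to a factor. This eigenfunction is invariant, and so has the form $v\circ\pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{smooth}]
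On $\{x_j=0\}$, the coefficients $G_j$ and $F_{ij}$ vanish, and $F_{jj}/x_j=\Psi_j$. Two integrations by parts therefore give, for $|K|\geq2$ and $q,\phi$ smooth on $\bar S_K$,
\begin{equation}\label{green}
\int_{S_K}q\,L\phi=\int_{S_K}\phi\,L_K^*q+\sum_{j\in K}\int_{S_{K\setminus\{j\}}}\Psi_j\,q\,\phi .
\end{equation}

We use descending induction on $|I|$. Suppose that $q_K$ is smooth and satisfies \eqref{hier} for all $K\supsetneq I$. Let $g$ be the sum in \eqref{hier}; it is then smooth, and is zero for the top face. Test the equation with $\phi=h_If$, where $f$ is smooth. Both $\phi$ and $L\phi$ vanish on $S_K$ unless $K\supset I$. By \eqref{green} and \eqref{hier}, the contributions of the faces $K\supsetneq I$ cancel, except for the flux into $S_I$. Thus, as distributions in $t>0$,
\begin{equation}\label{faceeq}
\frac{\rd}{\rd t}\int_{S_I}q_I\,h_If=\int_{S_I}q_I\,L(h_If)+\int_{S_I}g\,h_If .
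\end{equation}

If $|I|=1$, this is the claim. Otherwise let $w=q_I\circ\pi$, which is bounded in $L^1(\omega)$ uniformly in $t>0$. Averaging an arbitrary test function on $\Sigma$ over the group, we deduce from \eqref{faceeq} and Lemma~\ref{lift} that
\[
\partial_tw=\mathcal M^*w+g\circ\pi
\]
in the sense of distributions on $(0,\infty)\times\Sigma$. Parabolic operators with smooth coefficients are hypoelliptic, so $w$ is smooth. By Schwarz's theorem, $q_I$ is smooth on $(0,\infty)\times\bar S_I$. The smooth version represents $p(t)|_{S_I}$ at every $t>0$, since $t\mapsto\langle p(t),f\rangle$ is continuous there for all $f\in\cB(S)$, by (F2). Taking $f$ with compact support in $S_I$ in \eqref{faceeq} gives \eqref{hier}.

Finally, the map $p^0\mapsto q_I(1)$ extends linearly to signed measures. It is bounded into $L^1(S_I)$ and takes its values in $C^k(\bar S_I)$. By the closed graph theorem, it is bounded into $C^k(\bar S_I)$.
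\end{proof}

\end{document}
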